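\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\code}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\BPol}{BPol}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Undecidable problems for concatenation hierarchies]{Undecidable
  problems for concatenation hierarchies of star-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that solvability of finite systems of equations, or
  inequalities, between $\omega$-terms is undecidable in every level
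  of the Straubing-Th\'erien hierarchy from $3/2$ on, and that a level
  is completely tame if and only if it is at most~$1$. The same
  technique produces, from two finite aperiodic monoids, a
  concatenation hierarchy of star-free languages in which membership
  is decidable for levels $0$ and $1/2$ and undecidable for level~$1$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Sch\"utzenberger's theorem \cite{Sch} identifies the languages that
can be built from letters by Boolean operations and concatenation, but
it does not say how often the two kinds of operation must alternate.
Counting alternations leads to the dot-depth hierarchy of Cohen and
Brzozowski \cite{CB}, to its variant due to Straubing \cite{Str} and
Th\'erien \cite{The} and, if one starts from an arbitrary variety of
languages, to general concatenation hierarchies. In the
Straubing-Th\'erien hierarchy, level $n-1/2$ consists of the languages
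defined by $\Sigma_n$ sentences of first-order logic, and level $n$ of
their Boolean combinations \cite{Tho,PP}. Algebraically, the integer
levels are pseudovarieties of monoids and the half levels are
pseudovarieties of ordered monoids. The basic question about any such
hierarchy is whether membership in its levels is decidable.

Progress on this question has come from solving harder problems at
lower levels. \emph{Separation} amounts to solving the inequality
$x\le y$ modulo a level, with unknowns ranging over the profinite
closures of given regular languages. \emph{Covering} \cite{PZcov} is
the same problem for the system $x\le y_1,\ldots,x\le y_n$. The work
of Place and Zeitoun \cite{PZhigher,Place,PZtwo,PZthree} provides
covering algorithms up to level $5/2$ of the Straubing-Th\'erien
hierarchy and membership algorithms up to level $7/2$. It rests on
results that transfer decidability along general concatenation
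hierarchies; see also \cite{ABKK,Generic}.

Almeida and Steinberg \cite{AS} proposed a uniform treatment of such
systems. One fixes a signature $\sigma$ of computable operations and
proves two things: that the word problem for $\sigma$-terms is
decidable, and that a solvable system has a solution in
$\sigma$-terms. When this succeeds for all finite systems, the
pseudovariety is called \emph{completely tame}. Examples are the
pseudovarieties of $\mathcal J$-trivial monoids, which is level~$1$,
of $\mathcal R$-trivial monoids, of local semilattices and of Abelian
groups; see the survey \cite{Survey}. For the signature $\omega$,
Almeida, Kl\'ima and Kunc \cite{AKK} carried out the first step in all
levels of the Straubing-Th\'erien hierarchy, and
Vola\v r\'ikov\'a \cite{Vol} carried out the second for the inequality
$x\le y$ in levels $1/2$ and $3/2$. On the negative side, finite
groups are not completely tame for the usual signature \cite{CK}, and
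decidable pseudovarieties with undecidable separation problem have
been constructed for the purpose \cite{RS,AuS}.

The main result of this paper determines which levels of the
Straubing-Th\'erien hierarchy are completely tame: exactly the levels
$0$, $1/2$ and $1$. In every higher level, the problem shown to be
decidable in \cite{AKK} becomes undecidable once finite systems in
five unknowns are allowed, even without regular constraints, and some
solvable system has no computable solution at all
(Theorem~\ref{t:main}). With regular constraints, the fixed system
$x_1,x_2\le y_1,y_2$ is already undecidable, in every half level from
$3/2$ on of any hierarchy of star-free languages, unless that level is
closed under complementation (Theorem~\ref{t:crown}). We know of no
earlier undecidability result of this kind for a classical
pseudovariety. The technique also reaches separation and membership.
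Separation is undecidable for the join of two incomparable half levels
of this kind (Theorem~\ref{t:join}). Moreover, two small aperiodic
monoids give rise to a hierarchy of star-free languages whose levels
$0$ and $1/2$ are decidable and whose level $1$ is not
(Corollary~\ref{c:example}).

The proofs combine two observations (Section~\ref{sec:coding}). A
strict inequality valid in a half level can store one bit, which the
order allows to be set but not cleared, so a common upper bound of two
pseudowords may superpose their data. Aperiodicity then allows the two
layers to be displaced with respect to each other. In this way we
simulate tilings (Section~\ref{sec:tilings}) and Turing machines
(Sections~\ref{sec:machines} and~\ref{sec:join}). The conclusions are
drawn in Section~\ref{sec:main}. The idea of superposing consecutive
configurations in an ordered alphabet, and of turning long
computations into long alternations, is borrowed from Kuperberg's
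proof that definability in positive first-order logic is undecidable
\cite{Kup}. The bits are stored in the customary witnesses for the
strictness of the hierarchy, which go back to \cite{BK}.

\section{Preliminaries}
\label{sec:prelims}

We adopt the conventions of \cite{AKK} and refer to \cite{Abook} for
background on finite and profinite monoids.

\subsection{Pseudowords and languages}

The pseudovarieties of finite aperiodic monoids, $\mathcal J$-trivial
monoids and semilattices are denoted \pv A, \pv J and \pv{Sl}. For a
pseudovariety \pv V of ordered monoids, a language is \emph{\pv
  V-recognizable} if it is the preimage of an up-closed set under a
homomorphism into a member of~\pv V. The pseudovariety of monoids
$\B\pv V$ generated by \pv V recognizes the Boolean combinations of
such languages.

A \emph{pseudoword} over a finite alphabet $A$ is an element of the
free profinite monoid on~$A$. It is an \emph{$\omega$-word} if it can
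be obtained from $1$ and the letters by multiplications and
$\omega$-powers. It is \emph{computable} if its value under any given
homomorphism into a finite monoid can be computed. We say that a
pseudoword \emph{lies in} a regular language if it belongs to the
closure of that language. Closure commutes with products and Boolean
operations on regular languages. Hence, an inclusion between Boolean
combinations of regular languages that is verified for words also
holds for pseudowords. This will be used without further mention.

We write $u\le_{\pv V}v$ and $u=_{\pv V}v$ when the inequality,
respectively the equality, holds in~\pv V. These relations are closed
and compatible with multiplication, and $=_{\pv V}$ coincides with
$=_{\B\pv V}$. A pseudovariety is determined by the inequalities it
satisfies \cite{PWreit}.

\begin{Prop}[{\cite[Proposition~2.4]{AKK}}]
  \label{p:order}
  We have $u\le_{\pv V}v$ if and only if $v$ lies in every \pv
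  V-recognizable language in which $u$ lies.
\end{Prop}

\subsection{Polynomial closure}

For a pseudovariety \pv X of monoids, $\Pol\pv X$ is the pseudovariety
of ordered monoids that recognizes the finite unions of products
$L_0a_1L_1\cdots a_nL_n$, where the $a_i$ are letters and the $L_i$
are \pv X-recognizable. The \emph{concatenation hierarchy} based
on~\pv X has levels $\pv X_0=\pv X$, $\pv X_{n+1/2}=\Pol\pv X_n$ and
$\pv X_{n+1}=\BPol\pv X_n$. The trivial pseudovariety is the basis of
the \emph{Straubing-Th\'erien hierarchy}.

An \emph{admissible half level} is a pseudovariety $\pv V=\Pol\pv X$
with $\pv{Sl}\subseteq\pv X$. This covers all half levels of all
hierarchies from $3/2$ on. The \pv V-recognizable languages over $A$
are then closed under finite union, finite intersection and
concatenation. They include the singletons and the languages $B^*$
with $B\subseteq A$. In particular, \pv V-recognizability does not
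depend on the ambient alphabet.

\begin{Prop}[{\cite{PW,ABKK}; see \cite[Propositions~2.1 and~2.2]{AKK}}]
  \label{p:basis}
  Let $\pv V=\Pol\pv X$.
  \begin{enumerate}
  \item\label{i:basis1} The pseudovariety \pv V is defined by the
    inequalities $u^\omega\le u^\omega vu^\omega$ such that
    $u=_{\pv X}v=_{\pv X}v^2$. In particular, $u=_{\pv X}v$ implies
    $u^{\omega+1}\le_{\pv V}u^\omega vu^\omega$.
  \item\label{i:basis2} If $v\le_{\pv V}u$, then $u^{\omega+1}\le
    u^\omega vu^\omega$ holds in $\Pol\B\pv V$. In particular,
    $u^{\omega+1}=_{\pv V}u^\omega vu^\omega$.
  \end{enumerate}
\end{Prop}

It follows that the order of a half level can be expressed by an
equation.

\begin{Lemma}
  \label{l:equation}
  Let \pv V be an admissible half level, let $u,v$ be pseudowords
  over~$B$, and let $A=B\cup\{s\}$ with $s\notin B$. If
  $u\le_{\pv V}v$, then
  \begin{equation}
    \label{eq:absorb}
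    (vs)^\omega us(vs)^\omega=_{\pv V}(vs)^{\omega+1}.
  \end{equation}
  Otherwise, the left side lies in a \pv V-recognizable language in
  which the right side does not lie.
\end{Lemma}

\begin{proof}
  The first statement follows from
  Proposition~\ref{p:basis}(\ref{i:basis2}). For the second, choose a
  \pv V-recognizable language $L\subseteq B^*$ in which $u$ lies and
  $v$ does not. The left side lies in $A^*sLsA^*$, whereas the right
  side lies in the disjoint language $((B^*\setminus L)s)^*$.
\end{proof}

We also record a calculation. For pseudowords $u_1,u_2$, the
idempotent $f=(u_1^\omega u_2u_1^\omega)^\omega$ satisfies
$f=fu_1^\omega=u_1^\omega f$, and therefore
\begin{equation}
  \label{eq:f}
  fu_1f=_{\pv A}f=_{\pv A}fu_2f.
\end{equation}

\subsection{Systems and tameness}

Let $\sigma$ be an implicit signature, that is, a set of pseudowords
regarded as operations. We always assume that $\sigma$ contains the
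signature $\omega$, formed by multiplication, $1$ and the
$\omega$-power. A \emph{$\sigma$-system} over $A$ is a finite set of
inequalities between $\sigma$-terms in the letters of $A$ and in some
unknowns. For a pseudovariety of monoids, equations take the place of
inequalities. The system may come with \emph{constraints}, which
assign a regular language to each unknown. A \emph{solution modulo}
\pv V assigns to each unknown a pseudoword over~$A$, lying in its
constraint, so that all members of the system hold in~\pv V.

The pseudovariety \pv V is \emph{$\sigma$-reducible} for a system if,
whatever the constraints, the existence of a solution implies the
existence of one whose values are given by $\sigma$-terms. It is
\emph{completely $\sigma$-tame} if \pv V and $\sigma$ are recursively
enumerable, the operations of $\sigma$ are computable, $\le_{\pv V}$
is decidable on $\sigma$-terms, and \pv V is $\sigma$-reducible for
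every $\sigma$-system.

\section{Storing data in pseudowords}
\label{sec:coding}

A \emph{switch} for \pv V is a triple $(p,q,K)$, where $K$ is a \pv
V-recognizable language and $p,q$ are pseudowords such that $q$ lies
in~$K$ and $p$ does not. The switch is \emph{monotone} if
$p\le_{\pv V}q$.

\begin{Lemma}
  \label{l:switch}
  Let \pv V and \pv W be admissible half levels.
  \begin{enumerate}
  \item\label{i:sw1} If $\pv V\ne\B\pv V$, then \pv V has a monotone
    switch.
  \item\label{i:sw2} If \pv V belongs to the Straubing-Th\'erien
    hierarchy, then it has a monotone switch in which $p$ and $q$ are
    $\omega$-words.
  \item\label{i:sw3} If $\pv V\not\subseteq\pv W$, then \pv V has a
    switch with $p=_{\pv W}q$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  In case~(\ref{i:sw1}), some inequality $p\le q$ holds in \pv V while
  its reverse fails, and Proposition~\ref{p:order} provides~$K$. In
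  case~(\ref{i:sw3}), some inequality $u\le v$ holds in \pv W and
  fails in~\pv V. By Lemma~\ref{l:equation}, we may take for $q$ and
  $p$ the left and right sides of~\eqref{eq:absorb}.

  For~(\ref{i:sw2}), note that $(1,a,a^+)$ is a monotone switch for
  level $1/2$. Suppose that $(p,q,K)$ is a monotone switch over $B$
  for a half level $\pv V'$, and let $A=B\cup\{s\}$ with $s\notin B$.
  By Proposition~\ref{p:basis}(\ref{i:basis2}),
  $$\bigl((qs)^{\omega+1},\ (qs)^\omega ps(qs)^\omega,\
  A^*s(B^*\setminus K)sA^*\bigr)$$
  is a monotone switch for $\Pol\B\pv V'$.
\end{proof}

Let $A_0$ be an alphabet over which the switches in use are written.
For $k\ge1$, let $A_k=A_{k-1}\cup\{s_k\}$, where $s_k$ is a new
letter. A word over $A_k$ has a unique factorization
$w_1s_k\cdots w_ns_kw'$ with $w_1,\ldots,w_n,w'\in A_{k-1}^*$. We call
$w_1,\ldots,w_n$ its \emph{entries}. A \emph{distance condition} is a
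Boolean combination of conditions $x-y\ge c$ on integer variables,
with $c\in\Z$. The next lemma, applied repeatedly, accounts for nearly
all claims of recognizability made below.

\begin{Lemma}
  \label{l:entries}
  Let \pv V be an admissible half level, let $L_1,\ldots,L_r\subseteq
  A_{k-1}^*$ be \pv V-recognizable, and let $\Phi$ be a distance
  condition. Then the set of words over $A_k$ whose entries
  $w_1,\ldots,w_n$ admit indices $i_1,\ldots,i_r$ such that
  $w_{i_j}\in L_j$ for all $j$ and $\Phi(0,i_1,\ldots,i_r,n)$ holds is
  \pv V-recognizable.
\end{Lemma}

\begin{proof}
  For large enough $c$, the truth of $\Phi$ depends only on the
  relative order of $0,i_1,\ldots,i_r,n$ and on the gaps between
  neighbors, truncated at~$c$. This leaves finitely many cases. Each
  of them defines a product of languages of three kinds: languages
  $Ls_k$, where $L$ is $A_{k-1}^*$ or an intersection of some of
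  the~$L_j$; the language $\{1\}\cup A_k^*s_k$, which fills long gaps;
  and a last factor $A_{k-1}^*$.
\end{proof}

Let $F=\{f_1,\ldots,f_m\}$ be a set of \emph{flags}, with a switch
$(p_i,q_i,K_i)$ attached to~$f_i$. Words over $A_1$ are called
\emph{symbols}. A symbol \emph{has the flag} $f_i$ if its $i$th entry
exists and belongs to~$K_i$. This property is \pv V-recognizable
whenever $K_i$ is. The \emph{code} of a set $S\subseteq F$ is
$\code S=w_1s_1\cdots w_ms_1$, where $w_i=q_i$ if $f_i\in S$ and
$w_i=p_i$ otherwise. If the switches are monotone for~\pv V, then
$S\subseteq S'$ implies $\code S\le_{\pv V}\code{S'}$.

Given pseudowords $w_1,\ldots,w_n$ and a \emph{blank} $o$, all
over~$A_{k-1}$, their \emph{padded product} is
$$[w_1,\ldots,w_n]=(os_k)^\omega\,w_1s_k\cdots w_ns_k\,(os_k)^\omega.$$
It is monotone in each~$w_i$ and, over~\pv A, it is not affected by
adding blanks at either end of the list.

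A pseudoword assembled in this way is the limit of the words obtained
by replacing $\omega$ by large factorials, and $p_i$ and $q_i$ by
nearby words outside and inside~$K_i$, respectively. We check that it
does or does not lie in a language described by flags by inspecting
those words.

\section{Simulating tilings}
\label{sec:tilings}

In this section, \pv V is an aperiodic admissible half level with a
monotone switch made of $\omega$-words. We attach this switch to each
flag in
$$F=\{\alpha,\beta,\mu_1,\mu_2,\nu_1,\nu_2\}.$$
The entries of a word over $A_4$ are its \emph{rows}, the entries of a
row are its \emph{cells}, and the entries of a cell are symbols. A row
or a cell has a flag if some symbol in it does.

A \emph{pattern} is a finite subset $c$ of $\Z\times F$, and $c+z$
denotes its translate by $z\in\Z$. A \emph{picture} assigns a pattern
to each point $(i,j)\in\Z^2$, almost all of them empty; here $i$ is
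the number of the row. Unions of pictures are taken pointwise. The
code of a pattern is the padded product of the codes of its successive
sets of flags. The code of a row of a picture is the padded product of
the codes of its patterns, and the code $\code S$ of a picture $S$ is
the padded product of the codes of its rows. Each time, we use an
interval that contains all nonempty items, and the blank is the code
of the empty item. Over~\pv A, the codes depend neither on the
intervals nor on translations. This gives the following lemma.

\begin{Lemma}
  \label{l:pictures}
  Suppose that, after a translation of the picture $S$, each of its
  patterns has a translate contained in the pattern of $S'$ at the
  same point. Then $\code S\le_{\pv V}\code{S'}$.\qed
\end{Lemma}

Let $T=\{1,\ldots,n\}$ be a set of Wang tiles, the colors of whose
sides are natural numbers. A \emph{tiling} is a mapping
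$\tau\colon\Z^2\to T$ such that the east color of $\tau(i,j)$ is the
west color of $\tau(i,j+1)$, and its north color is the south color of
$\tau(i+1,j)$. We restate this condition in a uniform way. Let
$D_1=\{1,\ldots,n\}$ and $D_2=\{n+1,\ldots,2n\}$, where both $d\in
D_1$ and $d+n\in D_2$ stand for the tile~$d$. Put
$$\delta_1=(0,0),\qquad\delta_2=(0,1),\qquad\delta_3=(1,0).$$
Let $g_1(d)$ be the tile for which $d$ stands. Let $g_2(d)$ be its
east color for $d\in D_1$ and its west color for $d\in D_2$, and
define $g_3$ likewise with north and south. Tilings then correspond to
pairs of mappings $d_k\colon\Z^2\to D_k$ such that
\begin{equation}
  \label{eq:tiling}
  g_l(d_1(P))=g_l(d_2(P+\delta_l))\qquad(P\in\Z^2,\ l=1,2,3).
\end{equation}

The number $d$ will be stored as a distance, by the pattern
$Q_d=\{(0,\alpha),(d,\beta)\}$. Choose an integer $R$ greater than
$4n+g_l(d)$ for all $l$ and~$d$, and let
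$$G=\bigcup_{d=1}^{2n}(Q_d+dR),\qquad
G_l=\bigcup_{d=1}^{2n}\bigl(Q_d+dR+g_l(d)\bigr).$$
By the choice of $R$, each of these patterns contains exactly one
translate of each~$Q_d$. The translates of $Q_d$ and $Q_e$ are at the
same distance in $G$ as in $G_l$ if and only if $g_l(d)=g_l(e)$.

The remaining flags serve as reference marks. For a mapping $c$ from
$\Z^2$ to patterns, $k\in\{1,2\}$ and $N\ge3$, let $\Pi_k^N(c)$ be the
picture that has
\begin{itemize}
\item the pattern $c(i,j)$ at $(2i,2j)$, for $-N\le i,j<N$;
\item the pattern $\{(0,\mu_k)\}$ at $(2i,1)$, for $-N\le i<N$;
\item the pattern $\{(0,\nu_k)\}$ at $(1,1)$;
\end{itemize}
and is empty elsewhere. Let $\Lambda_l^N(c_1,c_2)$ be the union of
$\Pi_2^N(c_2)$ with the translate of $\Pi_1^N(c_1)$ by~$2\delta_l$.

Suppose that $c$ is a single pattern, viewed as a constant mapping.
The codes of $\Pi_k^N(c)$ and $\Lambda_l^N(c,c)$ are then given by
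expressions that depend on $N$ only through exponents of the form $N$
plus a constant. Over~\pv A, they therefore converge to the
$\omega$-words $\Pi_k(c)$ and $\Lambda_l(c)$ obtained by replacing
those exponents by~$\omega$. Thus, we can compute from $T$ the
following system $\Sigma_T$ over~$A_4$, without constraints, where
$k=1,2$ and $l=1,2,3$:
\begin{gather}
  \Pi_k(\{(0,\alpha)\})\le x_k,\qquad
  \Pi_k(\{(0,\beta)\})\le x_k,\qquad
  x_k\le\Pi_k\Bigl(\bigcup_{d\in D_k}Q_d\Bigr),
  \label{eq:sys1}\\
  x_k\le y_l,\qquad y_l\le\Lambda_l(G),\qquad y_l\le\Lambda_l(G_l).
  \label{eq:sys2}
\end{gather}

\begin{Prop}
  \label{p:tiling-solution}
  If $T$ has a tiling, then $\Sigma_T$ has a solution modulo~\pv V. If
  $T$ has a doubly periodic tiling, then there is a solution in
  $\omega$-words.
\end{Prop}

\begin{proof}
  Let $d_1,d_2$ satisfy \eqref{eq:tiling}. Put $c_k(P)=Q_{d_k(P)}$ and
  $c'_k(P)=c_k(P)+d_k(P)R$. Assign to $x_k$ the code of $\Pi_k^N(c_k)$
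  and to $y_l$ the code of $\Lambda_l^N(c'_1,c'_2)$. We claim that all
  inequalities hold when the constants are replaced by the codes of
  the corresponding pictures of size~$N$.

  This is immediate from Lemma~\ref{l:pictures}, except for
  $y_l\le\Lambda_l(G_l)$. The pattern of $\Lambda_l^N(c'_1,c'_2)$ at
  the point $2(P+\delta_l)$ is contained in $(Q_d+dR)\cup(Q_e+eR)$,
  where $d=d_1(P)$ and $e=d_2(P+\delta_l)$. Since $g_l(d)=g_l(e)$, its
  translate by this number is contained in~$G_l$, so the lemma applies
  here as well.

  As $\le_{\pv V}$ is closed, any accumulation point of these
  assignments, as $N\to\infty$, is a solution of~$\Sigma_T$. If the
  tiling has period $r$ in both directions, let $N$ run over the
  multiples of~$r$. The five codes then depend on $N$ only through
  exponents of the form $N/r$ plus a constant, so they converge
  over~\pv A to $\omega$-words.
\end{proof}

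An arbitrary solution need not resemble the code of a picture.
Nevertheless, a tiling can be read from it.

\begin{Prop}
  \label{p:solution-tiling}
  If $\Sigma_T$ has a solution modulo~\pv V, then $T$ has a tiling. If
  the value of $x_1$ is computable, then $T$ has a computable tiling.
\end{Prop}

\begin{proof}
  Let $u_k$ and $v_l$ be the values of $x_k$ and~$y_l$. All languages
  introduced in this proof are \pv V-recognizable by
  Lemma~\ref{l:entries}, so Proposition~\ref{p:order} applies to them.
  Since \pv V is aperiodic, a constant of $\Sigma_T$ lies in such a
  language if and only if the codes of the corresponding pictures do
  for all large~$N$.

  For $P=(i,j)$ and a \pv V-recognizable language $L$ of cells, let
  $[k,P,L]$ be the set of words for which there are numbers $r$ and
  $c$ such that row $r$ has the flag $\nu_k$ and, in row $r+2i-1$,
  cell $c$ has the flag $\mu_k$ and cell $c+2j-1$ belongs to~$L$.

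  Call a word \emph{ambiguous} if, for some $k$, two distinct rows
  have the flag $\nu_k$ or two distinct cells of one row have the
  flag~$\mu_k$. Writing $\delta_l=(a,b)$, call it
  \emph{$l$-misaligned} if rows $r_1,r_2$ with $r_1-r_2\ne2a$ have the
  flags $\nu_1,\nu_2$, respectively, or if cells $c_1,c_2$ of one row,
  with $c_1-c_2\ne2b$, have the flags $\mu_1,\mu_2$. The upper bound
  in \eqref{eq:sys1} is not ambiguous, and $\Lambda_l(G)$ is not
  $l$-misaligned. Hence $u_k$ is not ambiguous and $v_l$ is not
  $l$-misaligned.

  Let $C_\alpha$ and $C_\beta$ be the sets of cells having the flag
  $\alpha$, respectively~$\beta$. Say that $d\in\Z$ \emph{occurs at}
  $z$ in a cell if symbol $z$ has the flag $\alpha$ and symbol $z+d$
  has the flag~$\beta$. Let $C_d$ be the set of cells in which $d$
  occurs, and let $O_k$ be the set of cells in which some integer
  outside $D_k$ occurs. Then
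  $$C_\alpha\cap C_\beta\subseteq O_k\cup\bigcup_{d\in D_k}C_d.$$
  By the lower bounds in \eqref{eq:sys1}, $u_k$ lies in
  $[k,P,C_\alpha]$ and in $[k,P,C_\beta]$. Not being ambiguous, it
  lies in $[k,P,C_\alpha\cap C_\beta]$. It does not lie in
  $[k,P,O_k]$, because its upper bound does not. Hence, there is a
  least $d_k(P)\in D_k$ such that $u_k$ lies in $[k,P,C_{d_k(P)}]$.

  To verify \eqref{eq:tiling}, let $d=d_1(P)$ and $e=d_2(P+\delta_l)$.
  By \eqref{eq:sys2}, $v_l$ lies in $[1,P,C_d]$ and in
  $[2,P+\delta_l,C_e]$. In a word that is not $l$-misaligned, these
  two conditions refer to the same cell. Thus $v_l$ lies in
  $[1,P,C_d\cap C_e]$. For $h\in\Z$, let $E_h$ be the set of cells in
  which $d$ occurs at some $z$ and $e$ occurs at some $z'$ with
  $z'-z\ne h$. Put $h=(e-d)R$ and $h'=h+g_l(e)-g_l(d)$. The constant
  $\Lambda_l(G)$ does not lie in $[1,P,E_h]$, and $\Lambda_l(G_l)$
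  does not lie in $[1,P,E_{h'}]$, so $v_l$ lies in neither language.
  If $h\ne h'$, then $C_d\cap C_e\subseteq E_h\cup E_{h'}$, which is a
  contradiction. Therefore $g_l(d)=g_l(e)$.

  Finally, the tiling $d_1$ is computable if $u_1$ is, since the
  languages $[1,P,C_d]$ can be constructed effectively.
\end{proof}

\section{Computations on two tracks}
\label{sec:machines}

By a \emph{machine} we mean a deterministic Turing machine that starts
on a blank tape, infinite to the right. It never returns to its
initial state, and it stops exactly when it reaches its accepting or
its rejecting state. Recall that the machines that accept and those
that reject form recursively inseparable sets.

Fix a machine $\mathcal M$. Let $\Gamma$ consist of its tape letters
and of the \emph{heads}, which are the pairs formed by a state and a
tape letter. A \emph{configuration} is a word over $\Gamma$ with
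exactly one head. It is \emph{initial} if it is a prefix of the
starting tape. We write $c\vdash c'$ if $c$ and $c'$ are
configurations of equal length and one move leads from $c$ to~$c'$.

Suppose that $\mathcal M$ stops after $t$ moves, and put $n=t+2$. The
\emph{window} of a word $c\in\Gamma^+$ is its prefix of length
$\min\{n,|c|\}$. For $0\le i\le t$, let $W_i$ be the set of prefixes
of the tape after $i$ moves that contain the head and have length at
most~$n$. The window of an initial configuration belongs to~$W_0$.
Since the head never reaches position~$n$,
\begin{equation}
  \label{eq:window}
  \parbox{.8\textwidth}{if $c\vdash c'$ and the window of $c$ belongs
    to $W_i$, then $i<t$ and the window of $c'$ belongs to $W_{i+1}$.}
\end{equation}

Let $\pv V_1$ and $\pv V_2$ be admissible half levels, possibly equal,
each with a chosen switch. We use the flags $\Gamma\times\{1,2\}$.
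Those of the form $(\gamma,k)$ make up \emph{track}~$k$, and the
switch for $\pv V_k$ is attached to them. From now on, the \emph{rows}
are the entries of a word over~$A_3$, so that the entries of a row are
symbols. A row \emph{carries} $\gamma_1\cdots\gamma_m$ on track $k$ if
it has $m$ symbols and, for each $j$, the only flag of track $k$ that
its $j$th symbol has is $(\gamma_j,k)$.

Let $H_k$ be the set of words over $A_3$ in which the rows having some
flag of track $k$ are consecutive and carry, on that track,
configurations $c_0,\ldots,c_m$ with the following properties: $c_0$
is initial, no other $c_i$ has the initial state, and $c_m$ is the
only one with the accepting state. We call this sequence the
\emph{history} on track~$k$. It is not required to be a computation.
We consider two sublanguages of $H_1\cap H_2$, described in terms of
the histories $(c_i)$ on track~$1$ and $(c'_i)$ on track~$2$.
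\begin{itemize}
\item In $L_1$, the two histories are equal and occupy the same rows.
\item In $L_2$, the history on track $1$ starts one row after the one
  on track~$2$. Moreover, whenever $c_i$ is not accepting, $c'_{i+1}$
  exists and $c_i\vdash c'_{i+1}$.
\end{itemize}
Only configurations in the same row are ever compared. Hence these
four languages are regular, and they can be computed
from~$\mathcal M$.

\begin{Prop}
  \label{p:reject}
  If $\mathcal M$ rejects, then there are no pseudowords $u_k$ lying
  in $H_k$ and $v_l$ lying in $L_l$ such that $u_k\le_{\pv V_k}v_l$
  for all $k,l\in\{1,2\}$.
\end{Prop}

\begin{proof}
  Let $t$ and $n$ be as above. The \emph{trace} of a history
  $c_0,\ldots,c_m$ is the sequence of windows of the $c_i$ with
  $i\le\min\{m,n\}$. There are finitely many traces. Given a trace
  $(e_0,\ldots,e_m)$, consider the words that have a row $r$ such
  that, on track~$k$:
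  \begin{itemize}
  \item row $r$ has a flag with the initial state;
  \item for each $i$, the first $|e_i|$ symbols of row $r+i$ have the
    flags prescribed by~$e_i$, and there are no further symbols if
    $|e_i|<n$;
  \item if $m<n$, then row $r+m$ has a flag with the accepting state.
  \end{itemize}
  This language is $\pv V_k$-recognizable by Lemma~\ref{l:entries}.
  Its intersection with $H_k$ consists of the words with the given
  trace on track~$k$. Hence, every pseudoword lying in $H_k$ has a
  well-defined trace on track~$k$, and two such pseudowords related by
  $\le_{\pv V_k}$ have the same trace.

  Suppose that $u_k$ and $v_l$ exist. On track $k$, the trace of $v_2$
  is that of $u_k$, hence that of~$v_1$. Since the two traces of $v_1$
  agree, so do those of~$v_2$. Thus, some word of $L_2$ has histories
  $(c_i)$ and $(c'_i)$ with equal traces. The window of $c_0$ is
  in~$W_0$. If the window of $c_i$ is in $W_i$, then $c_i$ is not
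  accepting, so $c_i\vdash c'_{i+1}$. By \eqref{eq:window}, we have
  $i<t$ and the window of $c'_{i+1}$ is in $W_{i+1}$. By the equality
  of traces, $c_{i+1}$ exists and has the same window. This leads to a
  contradiction at $i=t$.
\end{proof}

For $c,c'\in\Gamma^w$, let
$r(c,c')=\code{S_1}s_2\cdots\code{S_w}s_2$, where $S_j$ consists of
the $j$th letter of $c$ on track $1$ and the $j$th letter of $c'$ on
track~$2$. A dash in place of $c$ or $c'$ means that the corresponding
flags are omitted.

\begin{Prop}
  \label{p:accept}
  Suppose that $\mathcal M$ accepts and that $\pv V_1$ is aperiodic.
  There are pseudowords $u_k$ lying in $H_k$ and $v_l$ lying in $L_l$
  with the following properties.
  \begin{enumerate}
  \item\label{i:acc1} If $\pv V_1=\pv V_2$ and the switches are
    monotone, then $u_k\le_{\pv V_1}v_l$ for all $k,l\in\{1,2\}$.
  \item\label{i:acc2} If the two pseudowords of each switch are equal
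    over the other half level, then $v_1=v_2$ holds in both $\pv V_1$
    and~$\pv V_2$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  Let $c_0\vdash\cdots\vdash c_m$ be the accepting computation,
  written with configurations of sufficient length. With the blank
  $o=r(-,-)$, put
  \begin{align*}
    u_1&=[r(c_0,-),\ldots,r(c_m,-)],\\
    u_2&=[r(-,c_0),\ldots,r(-,c_m)],\\
    v_1&=[r(c_0,c_0),r(c_1,c_1),\ldots,r(c_m,c_m),o],\\
    v_2&=[r(-,c_0),r(c_0,c_1),\ldots,r(c_{m-1},c_m),r(c_m,-)].
  \end{align*}
  If we keep only the flags of track $k$ in $v_l$, then we obtain
  $u_k$ with one more blank, which is equal to $u_k$ over~\pv A. This
  proves~(\ref{i:acc1}). Under the hypothesis of~(\ref{i:acc2}), it
  gives $v_1=_{\pv V_1}u_1=_{\pv V_1}v_2$. Moreover, $v_1$ and $v_2$
  agree row by row on track~$2$, so $v_1=_{\pv V_2}v_2$.
\end{proof}

\section{The hierarchy over a join}
\label{sec:join}

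Throughout this section, $\pv V_1=\Pol\pv X_1$ and
$\pv V_2=\Pol\pv X_2$ are incomparable admissible half levels,
$\pv V_1$ is aperiodic, and
$$\pv U=\B\pv V_1\vee\B\pv V_2.$$
The \pv U-recognizable languages are the Boolean combinations of
$\pv V_1$-recognizable and $\pv V_2$-recognizable languages. We study
the first two levels above~\pv U.

\subsection{Level one}

By Lemma~\ref{l:switch}(\ref{i:sw3}), we may choose switches as in
Proposition~\ref{p:accept}(\ref{i:acc2}). We keep the notation of
Section~\ref{sec:machines}, but add the four elements of
$\Z_4=\Z/4\Z$ to the letters available on each track. If the flags of
the first symbol of a row are exactly $(h,1)$ and $(h',2)$, with
$h,h'\in\Z_4$, then the row has \emph{color} $h-h'$. The point of this
definition is that neither track reveals the color on its own.

A row is \emph{correct} if it carries $hc$ on track $1$ and $h'c'$ on
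track~$2$, where $h,h'\in\Z_4$ and $c,c'\in\Gamma^+$, and
\begin{itemize}
\item if its color is even, then $c=c'$;
\item if its color is odd, then either $c$ has no head or $c\vdash c'$.
\end{itemize}
We call $c$ and $c'$ the first and second \emph{contents} of the row.
A row of a word is an \emph{ascent}, respectively a \emph{descent}, if
its color is that of the preceding row plus~$1$, respectively
minus~$1$. A word over $A_3$ is a \emph{mountain} if
\begin{enumerate}
\item[(a)] all its rows are correct, and the colors of consecutive
  rows never differ by~$2$;
\item[(b)] the first content of each ascent is an initial
  configuration;
\item[(c)] no descent precedes an ascent;
\item[(d)] it has an ascent and a descent.
\end{enumerate}
The \emph{peak} of a mountain consists of the rows from the last
ascent up to, but not including, the first descent. These rows all
have the same color. Let $L_{\mathcal M}$ be the set of mountains
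whose peak has even color. It is a regular language that can be
computed from~$\mathcal M$.

\begin{Prop}
  \label{p:halts}
  If $\mathcal M$ stops, then $L_{\mathcal M}$ is
  $\BPol\pv U$-recognizable.
\end{Prop}

\begin{proof}
  The symbols having exactly a given set of flags form a \pv
  U-recognizable language. The incorrectness of a row is witnessed by
  its having fewer than two symbols, or else by the flags and
  positions of boundedly many symbols. For instance, the failure of
  $c\vdash c'$ in a row of odd color is witnessed by the first symbol
  and a head of~$c$, together with one of the following: a second
  head, the impossibility of making a move within the row, or a
  position at which $c'$ differs from what the move prescribes. We
  apply Lemma~\ref{l:entries} to $\Pol\pv U$, first to rows and then
  to words. It shows that the failure of each of (a)--(c), as well as
  the validity of~(d), is $\Pol\pv U$-recognizable. Hence, the set of
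  mountains is $\BPol\pv U$-recognizable.

  Let $t$ and $n$ be as in \eqref{eq:window}. For $e\in\Gamma^+$ with
  $|e|\le n$, let $R_k(e)$ be the set of rows whose symbols
  $2,\ldots,|e|+1$ have the flags prescribed by $e$ on track~$k$ and
  which, if $|e|<n$, have no further symbols. A correct row belongs to
  $R_k(e)$ if and only if $e$ is the window of its $k$th content. The
  \emph{profile} of a word over $A_3$ is the set of pairs $(k,e)$ such
  that some row belongs to~$R_k(e)$. Having such a row is a
  $\pv V_k$-recognizable property, so the words with a given profile
  form a \pv U-recognizable language.

  For a profile $\pi$, let $X_\pi$ be the set of words with an ascent
  and a later descent such that the rows from the former up to, but
  not including, the latter have profile~$\pi$. This is a finite union
  of products
  $$(\{1\}\cup A_3^*s_3)\,Rs_3\,Z\,R's_3\,A_3^*.$$
  Here, each of $R$ and $R'$ is the set of rows of some color, and $Z$
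  is the set of words of profile $\pi$ that end with $s_3$ and whose
  first and last rows have prescribed colors. Thus $X_\pi$ is
  $\Pol\pv U$-recognizable. In a mountain, every such stretch of rows
  contains the peak. Therefore the profile of the peak is the least
  $\pi$, under inclusion, such that the mountain belongs to~$X_\pi$.
  It follows that the mountains whose peak has a given profile form a
  $\BPol\pv U$-recognizable language.

  It remains to see that the profile $\pi$ of the peak determines the
  parity of its color. If the color is even, then $\pi$ is
  \emph{symmetric}, meaning that $(1,e)\in\pi$ if and only if
  $(2,e)\in\pi$. Suppose that the color is odd and $\pi$ is symmetric.
  By~(b), $\pi$ contains a pair $(1,e)$ with $e\in W_0$. If
  $(1,e)\in\pi$ and $e\in W_i$, then correctness and \eqref{eq:window}
  yield $i<t$ and $(2,e')\in\pi$ for some $e'\in W_{i+1}$. By
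  symmetry, $(1,e')\in\pi$. This leads to a contradiction at $i=t$.
\end{proof}

\begin{Prop}
  \label{p:runs}
  If $\mathcal M$ does not stop, then $L_{\mathcal M}$ is not
  $\BPol\pv U$-recognizable.
\end{Prop}

\begin{proof}
  For every $\ell$, we construct a chain $w_0\le\cdots\le w_\ell$,
  valid in $\Pol\pv U$, whose members lie alternately inside and
  outside~$L_{\mathcal M}$. Along such a chain, membership in a
  $\Pol\pv U$-recognizable language changes at most once. Hence
  $L_{\mathcal M}$ is not a Boolean combination of fewer than $\ell$
  such languages.

  Let $c_0\vdash\cdots\vdash c_{\ell+1}$ be the beginning of the
  computation, written with configurations of length $\ell+2$, and let
  $c_{-1}$ be a word of the same length without a head. Let $\Theta$
  be the set of words $hc_i$ with $h\in\Z_4$ and $-1\le i\le\ell+1$.
  Consider the continuous homomorphism $\eta$, defined on pseudowords
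  over the alphabet $\Theta\times\Theta$, such that
  $\eta(a,b)=r(a,b)s_3$. By the choice of the switches, the value of
  $\eta(z)$ over $\pv V_k$ is a continuous homomorphic image of the
  $k$th projection of~$z$. Since $\pv V_1$ is aperiodic, we have
  $\eta(z)=_{\pv U}\eta(z')$ whenever the first projections of $z$ and
  $z'$ are equal over \pv A and their second projections coincide.

  For $0\le j\le\ell$, let $\Theta_j$ be the set of pairs that
  describe correct rows of color $j$ modulo $4$ and involve only words
  $c_i$ with $i\le\ell+1-j$. It contains a pair $\iota_j$ whose first
  content is~$c_0$. If $j<\ell$ and $(a,b)\in\Theta_{j+1}$, then
  $\Theta_j$ contains pairs of the forms $(a',b)$ and $(a,b')$.
  Indeed, the element of $\Z_4$ in $a'$ or $b'$ can be chosen to give
  the right color. For even~$j$, we copy the content from the other
  component. For odd~$j$, we give $a'$ the content $c_{-1}$, and $b'$
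  the content $c_{i+1}$, where $c_i$ is the content of~$a$.

  By downward induction, we define pseudowords $z_j$ over $\Theta_j$
  that begin with~$\iota_j$. Let $z_\ell=\iota_\ell$. Given $z_{j+1}$,
  the preceding paragraph provides, letter by letter, pseudowords $z'$
  and $z''$ over $\Theta_j$ that share with $z_{j+1}$ the second and
  the first projection, respectively. By \eqref{eq:f}, there is a
  pseudoword $f$ over $\Theta_j$ with $fz'f=_{\pv A}fz''f$. Put
  $g=\iota_jfz'f$ and $g'=\iota_jfz_{j+1}f$. Their first projections
  are equal over \pv A and their second projections coincide, so
  $\eta(g)=_{\pv U}\eta(g')$. Let $z_j=g^{\omega+1}$. By
  Proposition~\ref{p:basis}(\ref{i:basis1}),
  $$\eta(z_j)\le_{\Pol\pv U}\eta(g^\omega g'g^\omega)
  =\eta(x_jz_{j+1}y_j),$$
  where $x_j=g^\omega\iota_jf$ and $y_j=fg^\omega$ are nonempty
  pseudowords over $\Theta_j$, and $x_j$ begins with~$\iota_j$.

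  Let $\iota$ describe a correct row of color~$-1$. The pseudowords
  $$w_j=\eta(\iota\,x_0\cdots x_{j-1}\,z_j\,y_{j-1}\cdots y_0\,\iota)$$
  form a chain, and $w_j$ is a limit of mountains whose peak has color
  $j$ modulo~$4$, as required.
\end{proof}

\subsection{Level one half}

The undecidability just obtained is created by the Boolean closure, as
the next result shows. The second part of its proof adapts to two
bases the method of Place and Zeitoun \cite{PZhigher,Place}. It uses
Simon's theorem \cite{Sim}: given a homomorphism $\alpha$ from $A^*$
to a finite monoid, all nonempty words can be built from letters in a
bounded number of rounds, where each word made in a round is a product
either of two earlier words or of any number of earlier words with the
same idempotent image under~$\alpha$.

\begin{Prop}
  \label{p:half}
  If each of $\pv X_1$ and $\pv X_2$ is generated by a finite
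  aperiodic monoid, then membership in $\Pol\pv U$ is decidable.
\end{Prop}

\begin{proof}
  Let $\varphi$ be a homomorphism from $A^*$ onto a finite ordered
  monoid~$M$. Call a pair $(e,m)\in M^2$ with $e=e^2$ \emph{linked} if
  there are pseudowords $v,u_1,u_2$ over $A$ such that $\varphi(v)=m$,
  $\varphi(u_k)=e$ and $v\le_{\pv V_k}u_k$ for $k=1,2$. We claim that
  $M\in\Pol\pv U$ if and only if $e\le eme$ for all linked pairs.

  The condition is sufficient by
  Proposition~\ref{p:basis}(\ref{i:basis1}). Indeed, every evaluation
  in $M$ factors through~$\varphi$, and
  $(\varphi(u^\omega),\varphi(v))$ is linked whenever
  $u=_{\pv U}v=_{\pv U}v^2$. Conversely, given $v,u_1,u_2$ as above,
  take $f$ as in~\eqref{eq:f}. Then $fvf\le_{\pv V_k}f$, so
  $fvf=_{\pv V_k}f$ by Proposition~\ref{p:basis}(\ref{i:basis2}).
  Hence $fvf=_{\pv U}f$, and $f\le fvf$ holds in $\Pol\pv U$. Since
  $\varphi(f)=e$, this proves the claim.

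  It remains to compute the linked pairs. The free object of $\pv X_k$
  over $A$ is finite and computable; let $\zeta_k$ be the natural
  homomorphism onto it. Let $N$ be the image of
  $\alpha=(\zeta_1,\zeta_2,\varphi)$. For $n=(n_1,n_2,n_3)\in N$, put
  $C_k(n)=\zeta_k^{-1}(n_k)$. Let $S$ be the least submonoid of
  $N\times2^M\times2^M$ that contains
  $(\alpha(a),\{\varphi(a)\},\{\varphi(a)\})$ for all $a\in A$ and
  that contains, along with each idempotent $(n,Y_1,Y_2)$, the triple
  \begin{equation}
    \label{eq:rule}
    \bigl(n,\ Y_1\varphi(C_1(n))Y_1,\ Y_2\varphi(C_2(n))Y_2\bigr).
  \end{equation}
  Clearly $S$ is computable. We show that $(e,m)$ is linked if and
  only if some $(n,Y_1,Y_2)\in S$ satisfies $n_3=m$ and
  $e\in Y_1\cap Y_2$.

  For the ``if'' part, we check that each triple $(n,Y_1,Y_2)\in S$
  has a witness, that is, a pseudoword $v$ with $\alpha(v)=n$ such
  that every element of $Y_k$ is of the form $\varphi(u)$ with
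  $v\le_{\pv V_k}u$. Letters are witnesses, and witnesses can be
  multiplied. If $v$ is a witness for an idempotent triple, then so
  are its positive powers and, by compactness, so is~$v^\omega$.
  Moreover, $v^\omega\le_{\pv V_k}v^\omega yv^\omega$ for all
  $y\in C_k(n)$. Thus $v^\omega$ is a witness for~\eqref{eq:rule}.

  For the converse, say that a pair $(K_1,K_2)$, where $K_k$ is
  $\pv V_k$-recognizable, \emph{fits} a word $w$ if $w\in K_1\cap K_2$
  and $(\alpha(w),\varphi(K_1),\varphi(K_2))\in S$. It suffices to
  find finitely many pairs such that each word is fitted by one of
  them. Indeed, given $v,u_1,u_2$, we may then choose a word $w$ with
  $\alpha(w)=\alpha(v)$ that lies in the same languages of this finite
  family as~$v$. If $(K_1,K_2)$ fits $w$, then $u_k$ lies in~$K_k$,
  whence $e\in\varphi(K_1)\cap\varphi(K_2)$.

  We proceed by induction on the rounds in Simon's theorem. Singletons
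  fit the letters and the empty word, and a componentwise product of
  fitting pairs fits the product of the words. So let
  $w=w_1\cdots w_r$, where all $w_i$ have the same idempotent image
  $n$ and are fitted by pairs from a finite family, with triples
  $t_1,\ldots,t_r\in S$. By Ramsey's theorem, there is a number $b$,
  depending only on~$S$, such that every sequence of $b$ triples has a
  nonempty segment with idempotent product. Call a nonempty segment
  \emph{short} if its length is at most~$b$. We use a second induction
  on the number of idempotents that are products of short segments of
  $t_1,\ldots,t_r$.

  If there is no such idempotent, then $r<b$ and we multiply the
  pairs. Otherwise, fix one of them. Among the short segments with
  this product, let $I$ start first and let $J$ end last. The second
  induction applies to the parts before $I$ and after~$J$. If the
  remaining part has length at most~$2b$, we multiply its pairs. If
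  not, there is a nonempty gap between $I$ and~$J$, and we use the
  languages $K_k^IC_k(n)K_k^J$, where $K_k^I$ and $K_k^J$ are the
  products of the $k$th languages along $I$ and~$J$. They fit the
  remaining part by~\eqref{eq:rule}. Multiplying the pairs for the
  three parts gives a pair that fits~$w$, and only finitely many pairs
  arise in this way.
\end{proof}

\section{Main results}
\label{sec:main}

We use two refinements of Berger's theorem \cite{Ber}. Gurevich and
Koryakov \cite{GK} proved that the sets of tiles with a doubly
periodic tiling are recursively inseparable from those with no tiling.
Myers \cite{Mye} constructed a set of tiles that has tilings, but no
computable one.

\begin{Thm}
  \label{t:main}
  Let \pv W be a level or half level of the Straubing-Th\'erien
  hierarchy of index at least $3/2$. There is a finite alphabet over
  which the $\omega$-systems in five unknowns, without constraints,
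  have the following properties.
  \begin{enumerate}
  \item\label{i:main1} The systems that have a solution modulo \pv W
    in $\omega$-words are recursively inseparable from those that have
    no solution. In particular, solvability is undecidable both in
    $\omega$-words and in pseudowords.
  \item\label{i:main2} Some system has a solution modulo~\pv W, but
    none consisting of computable pseudowords.
  \end{enumerate}
\end{Thm}

\begin{proof}
  For a half level, Lemma~\ref{l:switch}(\ref{i:sw2}) allows us to
  apply Propositions~\ref{p:tiling-solution}
  and~\ref{p:solution-tiling}. Both statements then follow from the
  results on tilings just quoted.

  Let $\pv W=\B\pv V$, where \pv V is a half level of index at least
  $3/2$. Add two new letters $s,s'$ to~$A_4$, and replace each
  inequality $u\le v$ of $\Sigma_T$ by the equation \eqref{eq:absorb}
  together with its analog for~$s'$. By Lemma~\ref{l:equation},
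  solutions of $\Sigma_T$ modulo \pv V solve the new system
  modulo~\pv W. Conversely, consider a solution of the new system.
  Since $\pv{Sl}\subseteq\pv W$, the two equations together imply that
  every letter occurring in the value of $u$ occurs in the value
  of~$v$. Each unknown of $\Sigma_T$ is bounded above by a constant,
  so all values are pseudowords over~$A_4$. By Lemma~\ref{l:equation},
  they solve $\Sigma_T$ modulo~\pv V. Thus, the two systems have the
  same solutions.
\end{proof}

\begin{Cor}
  \label{c:tame}
  The levels $0$, $1/2$ and $1$ of the Straubing-Th\'erien hierarchy
  are completely $\omega$-tame. No higher level or half level is
  completely $\sigma$-tame for any signature $\sigma$
  containing~$\omega$.
\end{Cor}

\begin{proof}
  Terms in computable operations define computable pseudowords, so the
  second statement follows from Theorem~\ref{t:main}(\ref{i:main2}).

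  The first statement is essentially known. Level $1$ is~\pv J, which
  is completely $\omega$-tame \cite{Aunified}. Every pseudoword $u$ is
  equal over \pv J to an $\omega$-word $w$ \cite{Abook}. By
  reducibility for the equation $x=w$, we may choose $w$ to lie in any
  prescribed regular language in which $u$ lies. Replacing each value
  in this way turns a solution modulo any of the three levels into a
  solution in $\omega$-words. Their $\omega$-inequality problems are
  decidable by \cite[Corollary~8.6]{AKK}.
\end{proof}

When constraints are allowed, neither constants nor operations are
needed in a half level.

\begin{Thm}
  \label{t:crown}
  Let \pv V be an aperiodic admissible half level with
  $\pv V\ne\B\pv V$. Over a suitable fixed alphabet, it is undecidable
  whether the system
  \begin{equation}
    \label{eq:crown}
    x_1\le y_1,\quad x_1\le y_2,\quad x_2\le y_1,\quad x_2\le y_2
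  \end{equation}
  has a solution modulo \pv V with given constraints.
\end{Thm}

\begin{proof}
  Take $\pv V_1=\pv V_2=\pv V$ with the monotone switch of
  Lemma~\ref{l:switch}(\ref{i:sw1}), and use the constraints
  $H_1,H_2,L_1,L_2$. By Propositions~\ref{p:reject}
  and~\ref{p:accept}(\ref{i:acc1}), a decision procedure would
  separate the machines that accept from those that reject.
\end{proof}

\begin{Cor}
  \label{c:crown}
  No half level of the Straubing-Th\'erien hierarchy from $3/2$ on is
  $\omega$-reducible for the system~\eqref{eq:crown}.
\end{Cor}

\begin{proof}
  By compactness, an instance has no solution if and only if there is
  a homomorphism $\psi$ into a member of the half level such that no
  words from the constraints satisfy \eqref{eq:crown} under~$\psi$.
  Hence, the unsolvable instances are recursively enumerable. By
  \cite[Corollary~8.6]{AKK}, so are the instances solvable in
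  $\omega$-words. Reducibility would therefore contradict
  Theorem~\ref{t:crown}, which applies in view of
  Lemma~\ref{l:switch}(\ref{i:sw2}).
\end{proof}

If $x_2$ is removed from \eqref{eq:crown}, what remains is a covering
problem, which is decidable in levels $3/2$ and $5/2$ \cite{Place}.
For a join, even a single inequality cannot be solved.

\begin{Thm}
  \label{t:join}
  Let $\pv V_1$ and $\pv V_2$ be incomparable admissible half levels,
  at least one of which is aperiodic, and let
  $\pv U=\B\pv V_1\vee\B\pv V_2$. Then separation is undecidable for
  every pseudovariety between $\pv V_1\vee\pv V_2$ and~\pv U, and
  membership is undecidable for $\BPol\pv U$.
\end{Thm}

\begin{proof}
  We may assume that $\pv V_1$ is aperiodic. Choose the switches by
  Lemma~\ref{l:switch}(\ref{i:sw3}), and consider the inequality
  $x\le y$ with the constraints $L_1$ and~$L_2$. If the machine
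  accepts, there is a solution modulo \pv U by
  Proposition~\ref{p:accept}(\ref{i:acc2}). If it rejects, there is
  none modulo $\pv V_1\vee\pv V_2$, by Proposition~\ref{p:reject} with
  $u_1=u_2=v_1$. The statement on membership follows from
  Propositions~\ref{p:halts} and~\ref{p:runs}.
\end{proof}

We conclude with the announced example.

\begin{Cor}
  \label{c:example}
  Let $A=\{a,b\}$, and let $\pv X_1$ and $\pv X_2$ be generated by the
  syntactic monoids of $K_1=A^*\setminus A^*aaA^*$ and
  $K_2=(a(ab)^*b)^*$, respectively. Let
  $\pv U=\BPol\pv X_1\vee\BPol\pv X_2$. Then membership is decidable
  for $\Pol\pv U$ and undecidable for $\BPol\pv U$. Consequently,
  there is a concatenation hierarchy of star-free languages whose
  levels $0$ and $1/2$ are decidable and whose level $1$ is not.
\end{Cor}

\begin{proof}
  Both monoids are aperiodic and nontrivial, so both pseudovarieties
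  contain~\pv{Sl}. We check that their polynomial closures are
  incomparable.

  The second monoid consists of order-preserving partial injections of
  a three-element chain. For any two such maps $a$ and~$b$, the
  element $e=(b^\omega a)^\omega b^\omega$ is the identity on their
  common fixed points. Hence $e=_{\pv X_2}ea^2$, and so $e\le ea^2e$
  holds in $\Pol\pv X_2$. As $e$ lies in $K_1$ and $ea^2e$ does not,
  $\Pol\pv X_1\not\subseteq\Pol\pv X_2$.

  In the first monoid, the value of a nonempty word is determined by
  its first letter, its last letter and its factors of length two. The
  pseudowords $f=(a^2b^2)^\omega$ and $fa^3b^3$ agree in these
  respects, and they still do after nonempty words are substituted for
  the letters. If a letter is erased, they become equal over~\pv A.
  Hence $f=_{\pv X_1}fa^3b^3$, and so $f\le fa^3b^3f$ holds in
  $\Pol\pv X_1$. As $f$ lies in $K_2$ and $fa^3b^3f$ does not,
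  $\Pol\pv X_2\not\subseteq\Pol\pv X_1$.

  The first assertion now follows from Proposition~\ref{p:half} and
  Theorem~\ref{t:join}. For the second, take as basis the
  pseudovariety $\pv U'$ of monoids that recognizes the languages $L$
  such that both $L$ and its complement are $\Pol\pv U$-recognizable.
  It is aperiodic and decidable. Since $\pv U\subseteq\pv
  U'\subseteq\Pol\pv U$, we have $\Pol\pv U'=\Pol\pv U$.
\end{proof}

The undecidable pseudovariety of Corollary~\ref{c:example} lies
between levels $1$ and $2$ of the hierarchy based on the finitely
generated pseudovariety $\pv X_1\vee\pv X_2$, both of which are
decidable \cite{PZtwo,PZthree}. Our results do not bear on membership
or separation in the levels of the Straubing-Th\'erien hierarchy
themselves. In its integer levels, the proof of Theorem~\ref{t:main}
applies the $\omega$-power to unknowns, and we do not settle the case
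of systems of word equations.

\begin{thebibliography}{99}

\bibitem{Abook}
J.~Almeida, \emph{Finite semigroups and universal algebra}, World
Scientific, Singapore, 1995.

\bibitem{Aunified}
\bysame, \emph{Finite semigroups: an introduction to a unified theory
  of pseudovarieties}, Semigroups, algorithms, automata and languages
(Coimbra, 2001), World Scientific, 2002, pp.~3--64.

\bibitem{Survey}
\bysame, \emph{Pseudovarieties of semigroups}, 2025, arXiv:2503.22546.

\bibitem{ABKK}
J.~Almeida, J.~Barto\v nov\'a, O.~Kl\'ima, and M.~Kunc, \emph{On
  decidability of intermediate levels of concatenation hierarchies},
Developments in Language Theory, Lect. Notes in Comput. Sci., vol.
9168, 2015, pp.~58--70.

\bibitem{AKK}
J.~Almeida, O.~Kl\'ima, and M.~Kunc, \emph{The omega-inequality problem
  for concatenation hierarchies of star-free languages}, 2016,
arXiv:1601.08237.

\bibitem{AS}
J.~Almeida and B.~Steinberg, \emph{On the decidability of iterated
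  semidirect products and applications to complexity}, Proc. London
Math. Soc. \textbf{80} (2000), 50--74.

\bibitem{AuS}
K.~Auinger and B.~Steinberg, \emph{On the extension problem for partial
  permutations}, Proc. Amer. Math. Soc. \textbf{131} (2003),
2693--2703.

\bibitem{Ber}
R.~Berger, \emph{The undecidability of the domino problem}, Mem. Amer.
Math. Soc. \textbf{66} (1966).

\bibitem{BK}
J.~A. Brzozowski and R.~Knast, \emph{The dot-depth hierarchy of
  star-free languages is infinite}, J. Comput. System Sci. \textbf{16}
(1978), 37--55.

\bibitem{CB}
R.~S. Cohen and J.~A. Brzozowski, \emph{Dot-depth of star-free events},
J. Comput. System Sci. \textbf{5} (1971), 1--15.

\bibitem{CK}
T.~Coulbois and A.~Kh\'elif, \emph{Equations in free groups are not
  finitely approximable}, Proc. Amer. Math. Soc. \textbf{127} (1999),
963--965.

\bibitem{Generic}
\emph{A generic characterization of Boolean polynomial closure and
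  application to the dot-depth hierarchy}, 2026, arXiv:2612.08408.

\bibitem{GK}
Yu.~Sh. Gurevich and I.~O. Koryakov, \emph{Remarks on Berger's paper on
  the domino problem}, Siberian Math. J. \textbf{13} (1972), 319--321.

\bibitem{Kup}
D.~Kuperberg, \emph{Positive first-order logic on words and graphs},
Log. Methods Comput. Sci. \textbf{19} (2023), no.~3.

\bibitem{Mye}
D.~Myers, \emph{Nonrecursive tilings of the plane. II}, J. Symbolic
Logic \textbf{39} (1974), 286--294.

\bibitem{PP}
D.~Perrin and J.-E. Pin, \emph{First-order logic and star-free sets},
J. Comput. System Sci. \textbf{32} (1986), 393--406.

\bibitem{PWreit}
J.-E. Pin and P.~Weil, \emph{A Reiterman theorem for pseudovarieties of
  finite first-order structures}, Algebra Universalis \textbf{35}
(1996), 577--595.

\bibitem{PW}
\bysame, \emph{Polynomial closure and unambiguous product}, Theory
Comput. Syst. \textbf{30} (1997), 383--422.

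\bibitem{Place}
T.~Place, \emph{Separating regular languages with two quantifier
  alternations}, Log. Methods Comput. Sci. \textbf{14} (2018), no.~4.

\bibitem{PZhigher}
T.~Place and M.~Zeitoun, \emph{Going higher in the first-order
  quantifier alternation hierarchy on words}, ICALP'14, Lect. Notes in
Comput. Sci., vol. 8573, 2014, pp.~342--353.

\bibitem{PZcov}
\bysame, \emph{The covering problem}, Log. Methods Comput. Sci.
\textbf{14} (2018), no.~3.

\bibitem{PZtwo}
\bysame, \emph{Separation for dot-depth two}, Log. Methods Comput. Sci.
\textbf{17} (2021), no.~3.

\bibitem{PZthree}
\bysame, \emph{Dot-depth three, return of the J-class}, LICS'24, 2024.

\bibitem{RS}
J.~Rhodes and B.~Steinberg, \emph{Pointlike sets, hyperdecidability and
  the identity problem for finite semigroups}, Int. J. Algebra Comput.
\textbf{9} (1999), 475--481.

\bibitem{Sch}
M.~P. Sch\"utzenberger, \emph{On finite monoids having only trivial
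  subgroups}, Inform. and Control \textbf{8} (1965), 190--194.

\bibitem{Sim}
I.~Simon, \emph{Factorization forests of finite height}, Theor. Comp.
Sci. \textbf{72} (1990), 65--94.

\bibitem{Str}
H.~Straubing, \emph{A generalization of the Sch\"utzenberger product of
  finite monoids}, Theor. Comp. Sci. \textbf{13} (1981), 137--150.

\bibitem{The}
D.~Th\'erien, \emph{Classification of finite monoids: the language
  approach}, Theor. Comp. Sci. \textbf{14} (1981), 195--208.

\bibitem{Tho}
W.~Thomas, \emph{Classifying regular events in symbolic logic}, J.
Comput. System Sci. \textbf{25} (1982), 360--376.

\bibitem{Vol}
J.~Vola\v r\'ikov\'a, \emph{The omega-reducibility of pseudovarieties
  of ordered monoids representing low levels of concatenation
  hierarchies}, Int. J. Algebra Comput. \textbf{34} (2024).

\end{thebibliography}

\end{document}
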